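# Quadratic divergence for big mapping class groups of finite genus

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let Σ be a connected, orientable, stable surface of infinite type. Suppose that G = Map(Σ) is generated by a coarsely bounded (CB) set. The Cayley graphs of all CB generating sets are then quasi-isometric [Ro].

For a, b, c ∈ G, consider a shortest path from a to b that avoids the ball about c of radius ρ·min{d(a,c), d(b,c)} − T. The *divergence* Div(R; ρ, T) is the supremum of the lengths of these paths over all triples with d(a,b) ≤ R [DMS, BQR].

**Previous results.** For finite-type surfaces of complexity at least two, the divergence is quadratic (Behrstock [Be], Duchin–Rafi [DR]). For infinite type, Bar-Natan, Qing and Rafi [BQR] introduced an end-complexity ζ(Σ), recalled in §2. They proved that the divergence is *at most* quadratic when ζ(Σ) ≥ 5. They asked whether there is a quadratic lower bound (Question 1.1), and which finite-genus surfaces with smaller ζ have quadratic divergence (Question 1.3).

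Their conjecture that G is either hyperbolic or of infinite coarse rank has since been proved by Bar-Natan and Verberne [BV]. To my knowledge, no superlinear lower bound on divergence was known for the surfaces considered below.

**Theorem.** *Let Σ be a stable infinite-type surface of finite genus g, with G = Map(Σ) CB-generated. Suppose that g ≥ 1 or ζ(Σ) ≥ 5; equivalently, 3g − 3 + ζ(Σ) ≥ 2. Then the divergence of G is exactly quadratic. More precisely, for every CB generating set:*

*(a) There is a bi-infinite quasi-geodesic (z_t) in G with the following property. For every ε > 0 there is c > 0 such that, for all large R, every path from z_{−R} to z_R avoiding the ball of radius εR about z_0 has length at least cR². Hence, for all ρ and T, there is c′ > 0 with Div(R; ρ, T) ≥ c′R² for large R.*

*(b) If ρ is small enough and T is large enough, then Div(R; ρ, T) = O(R²).*

Part (a) is the main new result. It answers Question 1.1 for all surfaces of finite genus. Part (b) removes the hypothesis on ζ in positive finite genus. Together they answer the first half of Question 1.3 and give a sufficient condition for the second half. Examples include every closed surface of positive genus minus a Cantor set, and the sphere minus a Cantor set and three further points.

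Some restriction in genus zero is necessary, since the plane minus a Cantor set has an unbounded hyperbolic mapping class group [Sc]. I do not settle the case of infinite genus, or of planar surfaces with ζ ≤ 4.

**Method.** We model G by a graph of curve systems, using discs D_1, …, D_m that cover the ends. Powers of the Dehn twists about the curves ∂D_j have bounded word length, so enormous twists can be inserted into a quasi-geodesic at no cost. These force any short detour to avoid each of a long sequence of translates of the discs, in order (§5).

The main work (§§3–4) is to show that a vertex which is close to avoiding each D_j separately is close to avoiding all of them at once. This step uses finite genus.

## 2. Set-up

### Conventions

Write Σ = S∖E, where S is closed of genus g and E is compact and totally disconnected. Homeomorphisms of surfaces preserve orientation. Any homeomorphism between compact totally disconnected subsets of the interior of a compact connected surface extends to the surface, fixing its boundary [Ri].

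A *curve* is an isotopy class of essential simple closed curves. A *system* is a finite ordered tuple of curves, and i(ν,ν′) is the sum of the pairwise geometric intersection numbers. A system *crosses* a curve if their intersection number is positive, and otherwise *misses* it. Discs are taken in S. A system *avoids* a disc if it can be isotoped off that disc.

We write x ≲ y for x ≤ C(y+1). The constant C, like any quantity called *bounded*, depends only on Σ, on choices fixed once and for all, and on any constant c in the hypotheses.

Let T_δ be the Dehn twist about δ, and let tw_δ be the annular projection distance between systems crossing δ [MM, §2.4]. We use the following standard facts, whose constants do not depend on the surface.

- **(A1)** tw_δ(ν,ν′) is bounded in terms of i(ν∪ν′, ν∪ν′).
- **(A2)** If T′ is a multitwist about curves disjoint and distinct from δ, then tw_δ(ν, T_δ^k T′ν) ≥ |k| − C.
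- **(A3)** If three curves δ, δ′, ω cross pairwise and tw_δ(ω,δ′) ≥ 10, then tw_{δ′}(ω,δ) ≤ 4. This is Behrstock's inequality with Leininger's constants [Ma, Lemma 2.13].
- **(A4)** For curves in an essential subsurface, computing tw_δ in that subsurface changes it by a bounded amount.

A set A ⊂ G is CB if and only if, for every identity neighbourhood V, there are a finite set F and an integer k with A ⊂ (FV)^k. A CB-generated Polish group has a CB identity neighbourhood [Ro].

### Ends and colours

Stability means that each x ∈ E has a clopen neighbourhood that is homeomorphic, fixing x, to every smaller clopen neighbourhood of x. We call it a *stable neighbourhood with centre x*. By compactness, every clopen set is a finite disjoint union of stable neighbourhoods.

Two ends have the same *type* if they have homeomorphic pointed neighbourhoods. Write y ≺ x if every neighbourhood of x contains an end other than x with the type of y. This relation is transitive. In a stable neighbourhood, every point other than the centre is ≺ the centre.

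An end x is *maximal* if x ≺ y implies that y has the type of x. We use these facts from [MR] (see also [BQR, §2.2]):

- If x ≺ y ≺ x, then x and y have the same type.
- There are finitely many maximal types, and each is finite or a Cantor set.
- Every non-maximal end is ≺ some maximal end.

Let X be the union of the finite maximal types. No point of X is ≺ any end.

The *class* [Q] of a compact set is its homeomorphism class. Classes add by disjoint union, and a *absorbs* b if a + b = a. Let u_x be the class of a stable neighbourhood of x. If y ≺ x, then u_x absorbs u_y, because deleting a copy of u_y away from x leaves a smaller neighbourhood of x. Consequently:

- **(E1)** If Q, Q′ ⊂ E are clopen and every point of Q′ is ≺ some point of Q, then [Q] absorbs [Q′].

An end z is *private* to x ∈ X if x is the only maximal end y with z ≺ y. A *colour* is either a maximal Cantor type, or a point of X together with all its private ends. Some ends may have no colour. A colour is *split* if it has more than one point. The formula for ζ in [BQR] reads

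$$m:=\zeta(\Sigma)=\#\{\text{colours}\}+\#\{\text{split colours}\}.$$

Since E is infinite, m ≥ 2. If g = 0, our hypothesis gives at least three colours.

By transitivity, if z is coloured and z ≺ w, then w has the colour of z. So all coloured ends of a stable neighbourhood have the colour of its centre, and there are none if the centre is uncoloured.

**Lemma 1.** *Suppose x ∈ X has private ends. There is a finite set W_x of ends private to x such that w ≺ w for all w ∈ W_x, and every end private to x is ≺ some w ∈ W_x.*

*Proof.* Choose a finite family 𝒟 of disjoint discs covering E, each meeting E in a stable neighbourhood, such that the mapping classes supported in these discs form a CB set. Let D ∈ 𝒟 contain x, put δ = ∂D, and let z be private to x. We claim that infinitely many ends of the type of z lie outside D.

Suppose there are only k. Refine 𝒟 to a similar family 𝒟′ whose disc about x omits more than k ends of this type. Let ν be a system filling the complement of the discs of 𝒟′.

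If a translate hδ missed ν, one of its sides would lie in a disc of 𝒟′. The side hD contains h(x), which equals x by privacy. It also contains all but k ends of the type of z, so it lies in no such disc. The other side has positive genus or contains two colours, so it lies in no such disc either. Thus δ crosses every translate of ν.

The powers of T_δ lie in (F·Stab(ν))^l for some finite F and some l. So ν is joined to every T_δ^N ν by a sequence of l+1 translates of ν with bounded consecutive intersection numbers. This contradicts (A1) and (A2), and proves the claim.

The type of z therefore accumulates in another disc of 𝒟. So z ≺ w for the centre w of that disc, and w is private to x. Iterate this among the finitely many centres. The sequence eventually repeats, giving a centre w with z ≺ w ≺ w. Let W_x consist of the centres so obtained. ∎

Put $p_x=\sum_{w\in W_x}u_w$. Then p_x + p_x = p_x, and u_x absorbs p_x. Also p_x absorbs every clopen subset of a stable neighbourhood of an end private to x.

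### A model for G

List the following classes as a_1, …, a_m:

- u_x for each x ∈ X;
- p_x for each x ∈ X with private ends;
- two copies of u_y for each maximal Cantor type y.

In any decomposition of E into stable neighbourhoods, every point of X is a centre, and so is some point of each maximal Cantor type. By (E1), [E] = a_1 + ⋯ + a_m.

Fix disjoint discs D_j whose interiors cover E, with [D_j ∩ E] = a_j. Each D_j contains exactly one colour. A split colour meets two of the discs, and an unsplit colour meets one. Let K be the complement of their interiors. It has complexity 3g − 3 + m ≥ 2.

**Lemma 2** (compare [MR, Theorem 1.4]). *The group V of mapping classes supported in ⋃D_j is CB.*

*Proof.* It suffices to move each D_j, by an element of G, into an arbitrarily small neighbourhood of an end. Each factor of V is then conjugate into any given identity neighbourhood.

If D_j contains a maximal end, shrink it about its centre. Its class is unchanged. Every discarded end is ≺ some end outside D_j, so the class of the complement is unchanged too.

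If a_j = p_x, take a small disc of class p_x near x. Its complement and that of D_j both have class [E]. In either case the required homeomorphism exists. ∎

For each split colour, fix a disc U_0 that contains its two discs D_j and is disjoint from the others. Fix a system filling K∖int U_0, which has complexity at least one. Let μ be a system filling K that includes all these systems, and includes a nonseparating curve if g ≥ 1.

The stabiliser H of μ is open and contains V with finite index, so it is CB. Hence HFH is a CB generating set for some finite symmetric set F containing 1. Let 𝒳 be the graph with vertex set Gμ and edges {hμ, hfμ}, for h ∈ G and f ∈ F. The orbit map G → 𝒳 is a quasi-isometry (compare [KS]). We write d for distance in 𝒳. Adjacent vertices have bounded intersection number.

We will need to vary the set of ends. Let E′ ⊂ S be compact and totally disconnected. A *frame* for E′ is a system h(μ) in S∖E′, where h is a homeomorphism of S such that

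$$h(K)\cap E'=\emptyset,\qquad [h(D_j)\cap E']=a_j\ \text{ for all } j .$$

The discs h(D_j) are its *cells*. The frames for E are exactly the vertices of 𝒳. For frames for E′, put d_{E′}(κ,κ′) = d(φκ,φκ′), where φ is any homeomorphism of S taking E′ to E. This does not depend on φ.

For a set Q, let χ(Q) be the number of colours meeting Q plus the number of split colours contained in Q. A curve is *heavy* if every disc that it bounds in S has χ ≥ 2. Cells have χ = 1, and a curve missing a frame lies in one of its cells. A disc containing two of the D_j has χ ≥ 2. Therefore:

- **(E2)** Every heavy curve crosses every frame, and every essential curve of K is heavy. In particular, no frame lies inside any D_j.

## 3. Uniform undistortion with finitely many punctures

A *weighted set* is a finite set B ⊂ S whose points carry colours and weights as follows.

- The colour of x ∈ X has exactly one point of weight u_x. It has further points if and only if it is split, and these have weight p_x.
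- A maximal Cantor type y has at least two points, all of weight u_y.

Frames for B are defined as before, with the total weight of a cell in place of its class. Each cell has one colour, each split colour occupies two cells, and (E2) holds.

A *c-chain* of length n is a sequence of systems ν_0, …, ν_n with i(ν_s,ν_t) ≤ c whenever |s−t| ≤ 1. A *bounded chain* is a c′-chain with c′ bounded. **All bounds in this section are independent of B.**

Let Δ be a disc meeting B in a nonempty set of one colour. Form B/Δ by keeping one point of B ∩ Δ and giving it their total weight. We identify curves in S∖(B/Δ) with curves in S∖B that avoid Δ. This preserves intersection numbers.

Filling in the deleted points gives a forgetful map in the other direction. It does not increase intersection numbers, and it fixes systems that avoid Δ. It can, however, empty a cell, so it need not take frames to frames.

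**Proposition 3.** *Suppose two frames avoiding Δ are joined by a c-chain of frames of length n. Then they are joined by a bounded chain of frames avoiding Δ, of length ≲ n.*

Call the colour of B ∩ Δ *red*. If red is unsplit, every frame avoids Δ. So assume red is split.

### Nets

For a connected system ν, let F(ν) be the subsurface that it fills. We repeatedly use the following fact.

- **(★)** Suppose i(ν,ν) and i(η,ν) are bounded, and η lies in F(ν) or on its boundary. Then i(η,ω) ≲ i(ν,ω) for every curve ω.

Indeed, η is homotopic to an edge path of bounded length in the graph formed by ν.

Call ν a *net* if the components of S∖F(ν) are discs, each contains points of only one colour, and none contains all the points of a split colour. Every frame is a net.

**Lemma 4.** *A c-chain of nets between two frames can be replaced by a bounded chain of frames of the same length, with the same endpoints.*

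*Proof.* For a net ν in the chain, collapse each complementary disc of F(ν) to a point. The result is a weighted set, so it has a frame. Up to homeomorphism there are only finitely many possibilities for this weighted set together with ν. Hence F(ν) contains a frame meeting ν boundedly. Replace each intermediate net by such a frame and apply (★) twice. ∎

### Red curves

A *red curve* α bounds a disc U_α containing exactly the red points. Red curves are heavy. Distinct red curves cross, since otherwise their discs would be nested with no point of B between them.

Consider the graph of essential arcs in U_α∖B with endpoints free to slide on α, with edges given by disjointness. The distance between two arcs is at most one plus their intersection number. To see this, surger one along an initial segment of the other; one of the two resulting arcs is essential.

For systems crossing α, let arc_α(ν,ν′) be the diameter in this graph of the set of their arcs in U_α. It satisfies (A1). It also satisfies (A3) for pairs of red curves α, β, with other universal constants, by Leininger's argument [Ma]. Namely, if arc_α(ω,β) is large, some arc of ω in U_α crosses β at least three times. It therefore contains an arc of ω ∩ U_β disjoint from α, which bounds arc_β(ω,α).

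Put pr_α = tw_α + arc_α. The next lemma is an analogue of the isolated-component estimates in [DGO].

**Lemma 5.** *Let Y_0, …, Y_N, Y_0 be a closed c-chain, indexed cyclically. Suppose that each Y_t is a frame or a red curve, and that the red curves are distinct. Then*

$$\sum_{Y_t\text{ a red curve}}\mathrm{pr}_{Y_t}(Y_{t-1},Y_{t+1})\lesssim N .$$

*Proof.* Treat tw and arc separately. Regard the Y_t as distinct elements of a finite set. Let q_Y be the chosen projection distance if Y is a red curve, and zero if Y is a frame. These functions are symmetric and satisfy the triangle inequality. For a bounded θ_0, we have q_Y(Z,Z) ≤ θ_0, and q_Y(Z,W) > θ_0 implies q_Z(Y,W) ≤ θ_0.

By [BBFS, Theorem 4.1], we can change the functions q by at most 2θ_0 so that, with θ = 11θ_0, the same properties hold and in addition

$$q_Y(W,Z)>\theta\quad\Longrightarrow\quad q_Z(W,\cdot)=q_Z(Y,\cdot). \tag{1}$$

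Taking θ_0 large, we also have q_Z(Y_t,Y_{t+1}) ≤ θ for Z ≠ Y_t, Y_{t+1}. Define

$$\Phi_t=\sum_{t<s\le N}\max\{3\theta,\ q_{Y_s}(Y_0,Y_t)\}.$$

In passing from t to t+1, at most one of the surviving terms changes. Suppose that the terms for Y and Z both change. Then q_Y(Y_0,W) and q_Z(Y_0,W) exceed 2θ for both W = Y_t and W = Y_{t+1}. After exchanging Y and Z if necessary, q_Y(Y_0,Z) ≤ θ. So q_Y(W,Z) > θ for both choices of W. By (1), q_Z(W,Y_0) = q_Z(Y,Y_0) for both choices, a contradiction.

It follows that

$$\Phi_{t+1}\le\Phi_t+\theta-q_{Y_{t+1}}(Y_0,Y_t).$$

Since Φ_0 = 3θN, we obtain $\sum_{t=1}^N q_{Y_t}(Y_0,Y_{t-1})\le4\theta N$. Reversing the cycle gives the same bound with Y_{t+1} in place of Y_{t−1}. The triangle inequality bounds the sum over t ≠ 0. The term t = 0 is at most θN, by going around the rest of the cycle. ∎

### Outer frames

Let U_0 be the disc fixed for the red colour, and let μ̂ ⊂ μ be the chosen system filling K∖int U_0. An *outer frame* is a system λ = h(μ̂) such that:

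- h(K∖int U_0) is disjoint from B;
- h(U_0) contains exactly the red points;
- each non-red h(D_j) has weight a_j.

It determines the red curve α(λ) = h(∂U_0). Every frame contains an outer frame. Forgetting some, but not all, of the red points takes outer frames to outer frames.

If γ crosses α(λ), then λ ∪ γ is a net. Indeed, it is connected, and a complementary disc containing all the red points would have boundary α(λ).

**Lemma 6.** *Let λ_0, …, λ_p be a c-chain of outer frames with the same red curve α. Let γ, γ′ be curves crossing α, with i(γ,λ_0) ≤ c and i(γ′,λ_p) ≤ c. Then λ_0 ∪ γ and λ_p ∪ γ′ are joined by a bounded chain of nets of length ≲ p + pr_α(γ,γ′).*

*Proof.* Fix an essential arc in K∖int U_0 with both endpoints on ∂U_0. Let b_t be its image under a homeomorphism defining λ_t. Let P_t be the pair of pants outside U_α obtained by thickening α ∪ b_t.

By (★), a curve meeting λ_t boundedly meets ∂P_t boundedly. A curve or arc meeting ∂P_t boundedly meets b_t boundedly, when endpoints may slide. It follows that b_t meets λ_s and b_s boundedly for |s−t| ≤ 1. Likewise γ meets α and b_0 boundedly, and γ′ meets α and b_p boundedly.

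Choose a path e_0, …, e_q in the arc graph of U_α from an arc of γ to an arc of γ′, with q ≤ arc_α(γ,γ′). Glue each of the pairs

$$(b_0,e_0),\dots,(b_p,e_0),(b_p,e_1),\dots,(b_p,e_q)$$

across a collar of α, obtaining curves that cross α twice. Put γ at the start of this list and γ′ at its end.

Consecutive curves can be drawn with boundedly many intersections outside the collar, and each crosses the collar boundedly many times. So, after applying a suitable power of T_α to the second, they meet boundedly. Doing this successively gives a bounded chain from γ to some T_α^k γ′. By (A1) and (A2),

$$|k|\lesssim p+q+\mathrm{tw}_\alpha(\gamma,\gamma').$$

Continue the chain to γ′ by undoing one twist at a time.

Finally, adjoin to each curve the corresponding outer frame, using λ_p from (b_p,e_0) onwards. Since T_α fixes every λ_t, this gives the required chain of nets. ∎

### Proof of Proposition 3

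Let κ_0, …, κ_n be the given chain. Take its outer frames and apply the forgetful map to B/Δ. This gives a c-chain of outer frames for B/Δ with the same endpoints. Among all such chains of length n, choose λ_0, …, λ_n so that α(λ_t) changes the fewest times.

Each red curve then occurs on a single interval of times. Indeed, suppose α(λ_s) = α(λ_t) = α. Collapse U_α and apply the forgetful map to λ_s, …, λ_t. The resulting c-chain has the same endpoints and avoids U_α, so its red curve is constantly α. By minimality, the red curve was already constant between s and t.

Let β_0, …, β_r be the distinct red curves in order, so r ≤ n. In S∖B, the sequence

$$\kappa_n,\dots,\kappa_0,\beta_0,\dots,\beta_r,\kappa_n$$

is a closed bounded chain, by (★). Let β_{−1} be a curve of κ_0 crossing β_0, and let β_{r+1} be a curve of κ_n crossing β_r. Lemma 5 gives

$$\sum_{k=0}^r\mathrm{pr}_{\beta_k}(\beta_{k-1},\beta_{k+1})\lesssim n. \tag{2}$$

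All these curves avoid Δ, and we claim that (2) also holds when computed in S∖(B/Δ). For tw this is (A4).

For arc, define a retraction onto the arcs avoiding Δ. Given an arc meeting Δ in minimal position, follow it from an endpoint until it first hits Δ. Replace it by the frontier of a neighbourhood of the union of that segment and Δ. This arc is essential, because there are red points outside Δ. Disjoint arcs are sent to arcs meeting boundedly, whatever choices are made. So the retraction is coarsely Lipschitz, which proves the claim.

Now work in S∖(B/Δ). Apply Lemma 6 on the interval belonging to β_k, with γ = β_{k−1} and γ′ = β_{k+1}. By (★), its hypotheses hold, and the resulting chains concatenate to a bounded chain of nets from κ_0 to κ_n. By (2), its length is ≲ n. Lemma 4 converts it into a chain of frames for B/Δ, that is, frames for B avoiding Δ. ∎

## 4. Avoiding all the discs at once

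**Proposition 7.** *Let κ be a vertex of 𝒳. Suppose that, for each j, some vertex κ_j avoiding D_j satisfies d(κ,κ_j) ≤ n. Then d(κ,o) ≲ n for some vertex o contained in K.*

*Proof.* **Step 1: simplifying the ends.** Fix representatives of the elements of F. Fix finitely many disjoint discs Q covering E, disjoint from fK for every f ∈ F, each meeting E in a stable neighbourhood. List the types of their uncoloured centres as w_1, …, w_s, in an order such that w_k ≺ w_l implies k ≤ l. These choices do not depend on κ or n.

Join κ to each κ_j by a path of length at most n. Consider all edges of these paths, together with the trivial edge (μ,μ). Write each as (hμ, hfμ), and call the discs hQ its *atoms*.

Choose finitely many disjoint *small discs* covering E, each contained in an atom of every edge. Choose them also to be disjoint from a representative of each κ_j that avoids D_j. All the systems in question, and the isotopies identifying them, can be taken outside the small discs. They therefore still make sense if we change the ends inside those discs.

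If a small disc has no coloured end, its *rank* is the largest l such that it contains an end of type w_l, or zero if there is none. Modify E in s+2 rounds:

- In round l = 0, …, s, empty the small discs of rank l.
- In the last round, consider each small disc containing an end private to some x, but not x itself. Replace its contents by a set of class p_x.

Perform each round in m steps, treating one D_j at a time. This gives sets E = E_0, E_1, …, E_M, where M = m(s+2) is bounded.

We claim that at every stage an atom with centre w has class u_w, except that it may have class 0 if w is uncoloured, or class p_x if w is private to x.

Suppose first that w is uncoloured, of type w_l. The small discs in the atom have rank at most l, and the one containing w has rank l. Before round l, what remains is a neighbourhood of w. During round l, what remains is empty or contains an end of type w_l. In the latter case it has class u_w, by stability and (E1). After round l it is empty.

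If w is coloured, its small disc survives all the deletions, so the class is u_w until the last round. That round changes the class only when w is private to some x, and then changes it to p_x. This proves the claim.

Every cell keeps its class. Its uncoloured atoms are absorbed by its coloured ones, so they may be emptied. Replacing u_w by p_x = u_w + p_x only adds p_x to a cell of class u_x or p_x. Thus all our systems remain frames for every E_k, and [D_j ∩ E_k] = a_j.

By the claim, an edge together with E_k has only finitely many possible homeomorphism types. Its endpoints are therefore at bounded d_{E_k}-distance, and so

$$d_{E_k}(\kappa,\kappa_j)\lesssim n\qquad\text{for all }k,j. \tag{3}$$

Suppose the step from E_{k−1} to E_k takes place in D_j. Some homeomorphism supported in D_j carries E_{k−1} to E_k. It fixes κ_j and every frame o contained in K. Hence d_{E_{k−1}}(κ_j,o) = d_{E_k}(κ_j,o), and being a frame contained in K does not depend on k. Combining this with (3) over the M steps gives

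$$d(\kappa,o)\lesssim d_{E_M}(\kappa,o)+n\qquad\text{for every frame }o\subset K. \tag{4}$$

**Step 2: the weighted set.** Every small disc meeting E_M has class a_j for some j. Collapse each of these discs to a point, weighted by that class. We obtain a weighted set B, and our paths become bounded chains of frames for B.

We construct frames o_0 = κ, o_1, …, o_m for B such that o_j avoids D_1, …, D_j and is joined to κ by a bounded chain of frames of length ≲ n.

If o_{j−1} avoids D_j, put o_j = o_{j−1}. Otherwise it crosses δ = ∂D_j, by (E2). The twist T_δ^N fixes κ_j. Passing through κ_j, we can therefore join o_{j−1} to T_δ^N o_{j−1} by a bounded chain of frames of length ≲ n, with bounds independent of N.

Both endpoints avoid D_1, …, D_{j−1}. Apply Proposition 3 to these discs in turn, collapsing each before treating the next. We obtain a bounded chain of length ≲ n, with the same endpoints, that avoids all of them. For large N, (A1) and (A2) force some frame of this chain to miss δ. By (E2) that frame avoids D_j, and we take it as o_j.

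Since m is fixed, the bounds survive the induction. The frame o = o_m lies in K.

**Step 3: returning to Σ.** Two frames for B with bounded intersection number are at bounded d_{E_M}-distance. Indeed, their union has finitely many possible topological types in S. Each complementary region contains at most one colour, so its class is 0 or some a_j. Thus there are finitely many possibilities up to homeomorphism.

Hence d_{E_M}(κ,o) ≲ n, and (4) completes the proof. ∎

We also need to locate o among the vertices contained in K.

**Lemma 8.** *Fix a curve η crossing every essential curve of K. If a vertex o lies in K and a vertex κ′ misses η, then d(o,μ) ≲ d(o,κ′).*

*Proof.* For a vertex κ, let π(κ) be the set of curves in its subsurface projection to K [MM]. This set fills K, by (E2). Curves with bounded intersection number have projections with bounded pairwise intersection numbers.

Up to the pure mapping class group of K, there are finitely many filling sets with a given bound on pairwise intersections. So we can choose ψ_κ in that group such that ψ_κ^{−1}π(κ) belongs to a fixed finite list. Put r(κ) = ψ_κ μ.

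A filling set has finite stabiliser, and only finitely many curves meet it boundedly. This has three consequences.

- For adjacent vertices κ, κ″, the element ψ_κ^{−1}ψ_{κ″} lies in a fixed finite set. So r is coarsely Lipschitz.
- Since π(o) consists of the curves of o, the distance d(o, r(o)) is bounded.
- Since π(κ′) meets the filling set π(η) boundedly, d(r(κ′), μ) is bounded.

The triangle inequality gives the lemma. ∎

## 5. The lower bound

Let J be the set of j for which D_j contains more than one end. It is nonempty. For j ∈ J put δ_j = ∂D_j, and let $\tau=\prod_{j\in J}T_{\delta_j}$.

Replace each of these discs by at least two smaller discs covering its ends. The complement L of the resulting family contains K, and each δ_j is essential in L. Let φ be a high power of a pseudo-Anosov map of L, so that δ_j and φδ_k fill L for all j, k ∈ J.

By (E2), no vertex misses both δ_j and φδ_k. Also, each φ^{−1}δ_k crosses every essential curve of K.

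For a large constant N, define

$$N_t=N+|t|^3,\qquad z_0=1,\qquad z_{t+1}=z_t\,\tau^{N_t}\varphi\qquad(t\in\mathbb Z),$$

and put μ_t = z_t μ. Since τ fixes μ, the distance d(μ_t,μ_{t+1}) equals the constant Λ = d(μ,φμ) ≥ 1.

Call z_tδ_j, for j ∈ J, the *curves of level t*. The vertex μ_t misses them. No vertex misses both a curve of level t and a curve of level t+1.

Let δ have level t, and let δ^± have levels t ± 1. Applying z_t^{−1} turns δ^−, δ, δ^+ into curves φ^{−1}δ_k, δ_j, τ^{N_t}φδ_l. So (A1) and (A2) give

$$\mathrm{tw}_\delta(\delta^-,\delta^+)\ge N_t-C. \tag{5}$$

For large N, inequality (5) remains true, with C+8 in place of C, when δ^− has any level below t and δ^+ has any level above t. To see this, we show by induction on t − s that a curve ω of level s < t crosses δ and satisfies tw_δ(ω,δ′) ≤ 4 for every δ′ of level t−1.

For s = t−1, the curves ω and δ′ are disjoint or equal, so this holds. For s < t−1, induction and (5) give tw_{δ′}(ω,δ) ≥ N − C − 4. So ω crosses δ, and (A3) applies. Higher levels are symmetric.

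**Lemma 9.** *There is a constant C_1 with the following property. Let κ_0, …, κ_ℓ be a path in 𝒳 from μ_a to μ_b. Let I be an interval of integers t with a < t < b and N_t > C_1(ℓ+1). For t ∈ I, let p_t be the first time at which the path misses some curve of level t.*

*Then p_t exists and is strictly increasing in t. Whenever t ± 1 ∈ I,*

$$d(\kappa_{p_t},\mu_t)\lesssim p_{t+1}-p_{t-1}.$$

*Proof.* Let t ∈ I. Suppose that one vertex of the path misses a curve of level below t, and another misses a curve of level above t. Then *each* curve δ of level t is missed by some vertex between them, endpoints included. Otherwise (A1) would bound the left side of (5) by a constant times ℓ+1, which is impossible for large C_1.

Applying this to the two endpoints shows that p_t exists. Applying it to the times 0 and p_{t+1} shows that p_t ≤ p_{t+1}. Equality is impossible, since no vertex misses curves of two consecutive levels.

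Finally, apply it to p_{t−1} and p_{t+1}. Put n = p_{t+1} − p_{t−1} and κ = z_t^{−1}κ_{p_t}. For each j ∈ J, the vertex κ is within n of a vertex missing δ_j, which avoids D_j by (E2). For j ∉ J, every vertex avoids D_j.

By Proposition 7, d(κ,o) ≲ n for some vertex o in K. The vertex κ is also within n of a vertex missing some φ^{−1}δ_k. Lemma 8 now gives d(o,μ) ≲ n, and hence d(κ,μ) ≲ n. ∎

*Proof of Theorem (a).* We may work in 𝒳, since the assertion is invariant under quasi-isometry.

A geodesic from μ_a to μ_b has length ℓ ≤ Λ(b−a). On the first or last quarter of [a,b], we have |t| ≥ (b−a)/4. When b−a is large, Lemma 9 applies to the interior of that quarter. Strict monotonicity of p_t gives ℓ ≥ (b−a)/4 − 3. Thus (μ_t) is a quasi-geodesic.

Let 0 < ε < 1. Consider a path of length ℓ from μ_{−R} to μ_R avoiding the ball of radius εR about μ. We may assume ℓ ≤ R². For large R, Lemma 9 applies to

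$$I=\mathbb Z\cap\left[\frac{\varepsilon R}{4\Lambda},\frac{\varepsilon R}{2\Lambda}\right].$$

For t ∈ I we have d(μ_t,μ) ≤ εR/2, and hence d(κ_{p_t},μ_t) ≥ εR/2. So there is a fixed c_0 > 0 such that, for large R and all interior t ∈ I,

$$p_{t+1}-p_{t-1}\ge c_0\varepsilon R .$$

These differences sum to at most 2ℓ. Thus ℓ ≥ c_1ε²R² for a fixed c_1 > 0.

The triples (z_{−R}, z_R, z_0) now give the lower bound on Div. ∎

## 6. The upper bound

We follow the detour construction of [DR] and [BQR], now allowing any value of ζ when g ≥ 1. Write |·| for word length in HFH. Fix a curve γ of μ, nonseparating if g ≥ 1. The group H fixes γ.

**Lemma 10.** *For every f ∈ G, the curves γ and fγ are joined by a sequence of heavy curves in which consecutive curves are disjoint and distinct.*

*Proof.* Suppose g ≥ 1. Take a compact subsurface of genus g containing γ and fγ. Its pure mapping class group is transitive on nonseparating curves, and is generated by twists about curves meeting γ at most once [FM, §4.4]. So γ and fγ are joined by a sequence of nonseparating curves in which consecutive curves meet once.

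Between each consecutive pair, insert the boundary of the one-holed torus that they fill. This curve bounds either no disc in S or a disc containing all of E. Since χ(E) = m ≥ 2, all these curves are heavy.

Suppose g = 0. We use surgery as in [BQR]. Let β, β′ be heavy curves that cross. One arc of β′ on each side of β cuts the sphere into four discs. The function χ is subadditive and χ(E) = m ≥ 5, so one of these discs has χ ≥ 2. Its complement contains a whole side of β. Its boundary is therefore heavy, is disjoint from β, and meets β′ fewer times than β does. Induction finishes the proof. ∎

*Proof of Theorem (b).* By (A1), (A2) and (E2), disjoint distinct heavy curves satisfy

$$\max\{|k|,|l|\}\lesssim |T_\beta^kT_{\beta'}^l|. \tag{6}$$

Fix a sequence as in Lemma 10 for each f ∈ F. Fix also a curve γ′ of K that is disjoint and distinct from γ. The twists about all H-translates of these finitely many curves have bounded word length.

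Translate the centre of the ball to 1, and take ρ ≤ 1/2. Let |a^{−1}b| ≤ R, with R ≥ 1. If |a| and |b| are both at least 2R, a geodesic from a to b avoids the ball. So assume |a|, |b| ≤ 3R. Let a = y_0, …, y_n = b be a geodesic. Then |y_k| ≤ 4R.

Let β, β′ be disjoint distinct curves among the translates above. For either choice of signs, we can travel

$$y_kT_\beta^{\pm N}\ \longrightarrow\ y_kT_\beta^{\pm N}T_{\beta'}^{\pm N}\ \longrightarrow\ y_kT_{\beta'}^{\pm N}$$

one twist at a time. Take N to be a sufficiently large fixed multiple of ⌈R⌉. This path has length ≲ R. By (6), it stays outside the ball of radius 3R, because one exponent is always ±N.

Write s = y_k^{−1}y_{k+1} = vfv′, with v, v′ ∈ H and f ∈ F. The element v carries the chosen sequence for f to a sequence from γ to sγ. So boundedly many of the moves above join y_kT_γ^N to y_kT_{sγ}^N. The latter is adjacent to

$$y_kT_{s\gamma}^N\,s=y_{k+1}T_\gamma^N .$$

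We can also reverse the sign of the exponent by passing through γ′. Thus, for any signs, aT_γ^{±N} is joined to bT_γ^{±N} outside the ball by a path of length ≲ R².

It remains to reach these points from a and b. Suppose that both rays aT_γ^{±k}, k ≥ 0, enter the ball of radius r about 1. By (6), the exponents at which they enter are ≲ r, and hence |a| ≲ r. So, for small ρ and large T, one of the two rays avoids the ball of radius ρ|a| − T. The same holds for b.

Following these rays adds length ≲ R, which proves the bound. It passes to every other CB generating set by quasi-isometry, after adjusting ρ and T. ∎

## References

- [BQR] A. Bar-Natan, Y. Qing, K. Rafi, *The non-peripheral curve graph and divergence in big mapping class groups*, arXiv:2603.21560.
- [BV] A. Bar-Natan, Y. Verberne, *Hyperbolicity of big mapping class groups*, arXiv:2611.37535.
- [Be] J. Behrstock, *Asymptotic geometry of the mapping class group and Teichmüller space*, Geom. Topol. 10 (2006).
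- [BBFS] M. Bestvina, K. Bromberg, K. Fujiwara, A. Sisto, *Acylindrical actions on projection complexes*, Enseign. Math. 65 (2019), arXiv:1711.08722.
- [DGO] F. Dahmani, V. Guirardel, D. Osin, *Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces*, Mem. Amer. Math. Soc. 245 (2017).
- [DMS] C. Druţu, S. Mozes, M. Sapir, *Divergence in lattices in semisimple Lie groups and graphs of groups*, Trans. Amer. Math. Soc. 362 (2010).
- [DR] M. Duchin, K. Rafi, *Divergence of geodesics in Teichmüller space and the mapping class group*, Geom. Funct. Anal. 19 (2009).
- [FM] B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.
- [KS] M. Kopreski, G. Shaji, *Geometric models and asymptotic dimension for infinite-type surface mapping class groups*, arXiv:2508.06679.
- [Ma] J. Mangahas, *A recipe for short-word pseudo-Anosovs*, Amer. J. Math. 135 (2013), arXiv:1008.2217.
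- [MR] K. Mann, K. Rafi, *Large-scale geometry of big mapping class groups*, Geom. Topol. 27 (2023).
- [MM] H. Masur, Y. Minsky, *Geometry of the complex of curves II: Hierarchical structure*, Geom. Funct. Anal. 10 (2000).
- [Ri] I. Richards, *On the classification of noncompact surfaces*, Trans. Amer. Math. Soc. 106 (1963).
- [Ro] C. Rosendal, *Coarse Geometry of Topological Groups*, Cambridge University Press, 2021.
- [Sc] A. Schaffer-Cohen, *Graphs of curves and arcs quasi-isometric to big mapping class groups*, arXiv:2006.14760.
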